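# A short proof of Lu's theorem on degenerate complex Hessian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and uniqueness of continuous solutions of $(\omega+dd^c\varphi)^m\wedge\omega^{n-m}=F(x,\varphi)\,\omega^n$ on a compact Kähler manifold, for densities in $L^p$ with $p>n/m$. The proof does not use the solvability of the nondegenerate Hessian equation, Yau's theorem, or Kołodziej's estimate. We allow an error $\theta\omega$, with $\theta$ uniformly small, inside the Hessian operator. Smooth solutions with such an error come from iterating an equation whose $C^2$ estimate takes a few lines.

## 1. Introduction

Let $(X,\omega)$ be a connected compact Kähler manifold of dimension $n$, and let $1\le m\le n$. Write $\omega_u=\omega+dd^cu$. For real $(1,1)$-forms $\alpha$ put
$$H(\alpha)=\frac{\alpha^m\wedge\omega^{n-m}}{\omega^n},\qquad \Gamma=\{\alpha:\ \alpha^k\wedge\omega^{n-k}>0\text{ for }1\le k\le m\}.$$
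A $C^2$ function $u$ is *admissible* if $\omega_u\in\overline\Gamma$ everywhere. Let $\operatorname{cap}(E)$ be the supremum of $\int_EH(\omega_u)\,\omega^n$ over admissible $u$ with $0\le u\le1$.

We call $\varphi\in C^0(X)$ a *solution* of
$$\omega_\varphi^m\wedge\omega^{n-m}=F(x,\varphi)\,\omega^n \tag{1}$$
if there are uniformly bounded admissible functions $\varphi_j$ such that $\operatorname{cap}\{|\varphi_j-\varphi|>\varepsilon\}\to0$ for every $\varepsilon>0$, and $H(\omega_{\varphi_j})\,\omega^n\to F(\cdot,\varphi)\,\omega^n$ weakly.

**Theorem A** (Lu [Lu1]). *Let $F:X\times\mathbb R\to[0,\infty)$ satisfy:*

- *(F1) for every $x$, the function $F(x,\cdot)$ is continuous and nondecreasing;*
- *(F2) for every $t$ there is $p=p(t)>n/m$ with $F(\cdot,t)\in L^p(X)$;*
- *(F3) $\int_XF(\cdot,t_0)\,\omega^n=\int_X\omega^n$ for some $t_0$.*

*Then there are smooth admissible functions $\varphi_j$ converging uniformly to a function $\varphi$, with $H(\omega_{\varphi_j})\to F(\cdot,\varphi)$ in $L^1$. In particular $\varphi$ solves (1). Any two solutions differ by a constant. They are equal if every $F(x,\cdot)$ is strictly increasing.*

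Lu states the theorem in the class $\mathcal P_m(X,\omega)\cap C^0(X)$. The elements of $\mathcal P_m$ are the $(\omega,m)$-subharmonic functions that are quasi-uniform limits, hence limits in capacity, of admissible functions. The Hessian measure of a bounded one is defined as the weak limit of $H(\omega_{\varphi_j})\,\omega^n$ along a uniformly bounded approximating sequence. So the function we construct is a solution in Lu's sense, and every solution in Lu's sense is covered by our uniqueness statement.

### Previous proofs

For $F$ independent of $t$, existence is due to Dinew and Kołodziej [DK1, DK2]. The general case is in [Lu1], and extensions are in [LN, KN, GL1]. On homogeneous manifolds there is also a viscosity approach [Lu2]. On a general $X$, the proofs I know rest on two substantial inputs.

1. **Smooth solvability for smooth positive densities.** This was proved in [DK2] from the second order estimate of Hou, Ma and Wu [HMW], a blow-up argument and a Liouville theorem. Chu–Liu [CL], Guo–Song [GS] and Huang–Zhang–Zhang [HZZ] have recently removed the Liouville theorem. These routes still need a delicate second order estimate.

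2. **Uniform and stability estimates.** In [DK1, Lu1] these come from capacity theory and Kołodziej's theorem [Ko]. Guo, Phong and Tong [GPT1, GPT2] gave PDE proofs, and Guedj and Lu [GL1, GL2] gave short reductions to the Monge–Ampère case. All of these use the solvability of Monge–Ampère equations [Y].

To treat the dependence on $t$, Lu then applies Schauder's fixed point theorem in two separate cases.

### What is new

The new point is that Theorem A needs no exact solution of any Hessian or Monge–Ampère equation. Proposition 2 constructs approximate solutions directly, for all $m$ and with the dependence on $t$ included. This one proposition replaces the smooth solvability theorem, Yau's theorem and the Schauder fixed point argument. A single estimate, Lemma 4, then gives the upper bound, the lower bound and uniform convergence.

We use no Hou–Ma–Wu or Aubin–Yau computation, no separate gradient estimate, no envelopes, and no volume–capacity inequality or weak comparison principle. The method does not show that smooth positive data give smooth solutions, which Theorem A does not assert. Section 6 also recovers Lu's Hölder estimate.

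Several ideas are borrowed.

- The operator $\Phi$ below is a "canonical operator" in the sense of Harvey and Lawson [HL].
- That a large zeroth order coefficient controls second derivatives is classical for Bellman equations [Kr]. Iterating a resolvent is also a standard device.
- Lemma 4 combines the auxiliary Monge–Ampère method of [DK1, GPT1] with De Giorgi's iteration. Its linear test function resembles those of [GL2, GS], but we need no uniform bound on the auxiliary potential.
- The uniqueness argument is Błocki's [B1]. We give it in full.

### Standard facts used

After scaling $\omega$ and making an affine change of $t$, we assume $\int_X\omega^n=1$ and $t_0=0$. Integrals of functions, $L^p$ norms and volumes $|E|$ refer to $\omega^n$. Besides elementary analysis, we use the following three facts.

**(A) Linear algebra** ([Gå]; see [B2, §2]). The set $\Gamma$ is an open convex cone containing the positive forms. The function $h=H^{1/m}$ is concave and $1$-homogeneous on $\overline\Gamma$, vanishes on $\partial\Gamma$, and has positive definite derivative on $\Gamma$. In particular,
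$$h(\alpha+\beta)\ge h(\alpha)+h(\beta)\qquad(\alpha,\beta\in\overline\Gamma).$$
If $\alpha_1,\dots,\alpha_m\in\overline\Gamma$, then $\alpha_1\wedge\dots\wedge\alpha_m\wedge\omega^{n-m}\ge0$. If $\alpha>0$, then $h(\alpha)\ge(\alpha^n/\omega^n)^{1/n}$ by Maclaurin's inequality.

**(B) Integral bounds** [GZ, Ch. 8]. Admissible functions satisfy $\Delta u\ge-C$, so $\int(\max u-u)\le C$ by Green's formula. If $\omega_u\ge0$, then $\int(\max u-u)^q\le C_q$ for every $q\in[1,\infty)$. These constants do not depend on $u$.

**(C) Elliptic regularity** [GT, Theorem 17.14 and Ch. 6]. Consider an equation $\mathcal F(x,v,Dv,D^2v)=0$, where $\mathcal F$ is smooth, concave in $D^2v$, and has positive definite derivative in $D^2v$. By the Evans–Krylov and Schauder estimates, a $C^2$ bound on a smooth solution gives interior bounds on all its derivatives.

## 2. Approximate solutions

Let $\alpha$ be any real $(1,1)$-form at a point, and let $r>0$. On the half-line $\{t:\alpha-t\omega\in\Gamma\}$, the function $h(\alpha-t\omega)$ decreases from $+\infty$ to $0$. Its derivative is at most $-h(\omega)=-1$. So there is a unique number $\Phi(\alpha,r)$, depending smoothly on $(\alpha,r)$, such that
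$$\alpha-\Phi(\alpha,r)\,\omega\in\Gamma,\qquad h\big(\alpha-\Phi(\alpha,r)\,\omega\big)=r .$$
In unitary frames, $\Phi$ is one fixed function of $r$ and the matrix of $\alpha$. It has three properties.

- It is concave in $(\alpha,r)$. Indeed, $t\le\Phi(\alpha,r)$ is equivalent to the convex condition $\alpha-t\omega\in\Gamma$, $h(\alpha-t\omega)\ge r$.
- Implicit differentiation gives $D_\alpha\Phi=Dh/Dh[\omega]$ and $\partial_r\Phi=-1/Dh[\omega]$, with $Dh$ evaluated at $\alpha-\Phi\omega$. So $D_\alpha\Phi$ is positive definite **with trace one**, and $-1\le\partial_r\Phi<0$.
- We have $\Phi(\omega,r)=1-r$ and $\operatorname{tr}_\omega\alpha>n\,\Phi(\alpha,r)$.

**Lemma 1.** *There is $k_0=k_0(X,\omega)>0$ such that, for all $k\ge k_0$ and all smooth functions $r>0$ and $g$, the equation*
$$kv=\Phi(\omega_v,r)+g \tag{2}$$
*has a smooth solution.*

*Proof.* We use the continuity method along the segment joining $g$ to $r-1$, for which $v=0$ is a solution. In a real orthonormal frame the linearization is $k-a^{ij}\nabla_i\nabla_j$, where $(a^{ij})$ is positive definite and its trace is a universal constant. This operator is invertible, which gives openness. By (C), closedness follows from a $C^2$ bound. Below, $C_0,C_1,C_2$ depend only on $(X,\omega)$, while $C$ may also depend on $k,r,g$.

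Evaluating (2) at the extrema of $v$ gives $k|v|\le\|1-r+g\|_\infty$. Hence $\Phi(\omega_v,r)\ge-C$, and so $\Delta v\ge-C$. Let $M\ge0$ be the maximum of $\nabla^2v(\xi,\xi)$ over all real unit tangent vectors. The eigenvalues of $\nabla^2v$ lie in $[-(2n-1)M-C,\,M]$, and $\nabla v$ vanishes somewhere. Therefore
$$\|\nabla v\|_\infty+\|\nabla^2v\|_\infty\le C_0M+C .$$

Let $\xi\in T_xX$ attain $M$. Differentiate (2) twice along the geodesic with initial velocity $\xi$, using a parallel unitary frame. Concavity of $\Phi$, the bound $|\partial_r\Phi|\le1$ and the Ricci identities give, at $x$,
$$\begin{aligned}kM&\le a^{ij}\nabla_\xi\nabla_\xi\nabla_i\nabla_jv+C\\ &\le a^{ij}\nabla_i\nabla_j\nabla_\xi\nabla_\xi v+C_1\big(\|\nabla v\|_\infty+\|\nabla^2v\|_\infty\big)+C .\end{aligned}$$
The constant $C_1$ depends only on $(X,\omega)$ because the trace of $(a^{ij})$ is fixed. If we transport $\xi$ in parallel along any geodesic through $x$, then $\nabla^2v(\xi,\xi)$ is maximal at $x$. So the first term of the last line is nonpositive. Thus $kM\le C_2M+C$, and we take $k_0=C_2+1$. ∎

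Let $0<\delta\le\frac12$ and let $f>0$ be smooth. A smooth function $v$ is a **$\delta$-solution for $f$** if $|\Phi(\omega_v,f^{1/m})|\le\delta$. Equivalently, there is a function $\theta$ with
$$|\theta|\le\delta,\qquad\omega_v-\theta\omega\in\Gamma,\qquad H(\omega_v-\theta\omega)=f .$$

**Proposition 2.** *Let $G>0$ be smooth on $X\times\mathbb R$ and nondecreasing in $t$. Suppose that $G(\cdot,-T)\le1\le G(\cdot,T)$ for some $T>0$. Then for every $\delta\in(0,\frac12]$ there is a function $v$ that is a $\delta$-solution for $G(\cdot,v)$.*

*Proof.* Put $r=G^{1/m}$ and $\eta=\delta/(2T)$. Choose $k\ge k_0$ with $k\ge\partial_tr$ on $X\times[-T,T]$. At each point $x$, the function
$$\Psi(\alpha,t)=\Phi(\alpha,r(x,t))+kt$$
is increasing in $\alpha$ and satisfies $0\le\partial_t\Psi\le k$ for $|t|\le T$. Starting from $v_0=0$, use Lemma 1 to solve successively
$$(k+\eta)\,v_{j+1}=\Psi(\omega_{v_{j+1}},v_j).$$

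Suppose $|v_j|\le T$. At a maximum of $v_{j+1}$ we have
$$(k+\eta)v_{j+1}\le\Psi(\omega,T)=1-r(x,T)+kT\le kT .$$
The same argument applies at a minimum, so $|v_{j+1}|\le T$.

At a maximum of $v_{j+1}-v_j$, where $j\ge1$, we have $\omega_{v_{j+1}}\le\omega_{v_j}$. At that point,
$$(k+\eta)(v_{j+1}-v_j)\le\Psi(\omega_{v_j},v_j)-\Psi(\omega_{v_j},v_{j-1})\le k\|v_j-v_{j-1}\|_\infty .$$
Again the same argument applies at a minimum. Hence $\|v_{j+1}-v_j\|_\infty\to0$ geometrically.

Finally, $v=v_{j+1}$ satisfies
$$|\Phi(\omega_v,r(\cdot,v))|=|\eta v+\Psi(\omega_v,v)-\Psi(\omega_v,v_j)|\le\tfrac\delta2+k\|v_{j+1}-v_j\|_\infty,$$
which is at most $\delta$ for large $j$. ∎

We stop after finitely many steps, so the growth of the derivatives of $v_j$ does not matter.

A $\delta$-solution $v$ for $f$ becomes admissible after rescaling. Put
$$\tilde v=\frac v{1+\delta},\qquad \beta=(1+\delta)\,\omega_{\tilde v}=(\omega_v-\theta\omega)+(\delta+\theta)\,\omega .$$
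Since $0\le\delta+\theta\le2\delta$, (A) gives $\beta\in\Gamma$ and
$$0\le(H(\beta)-f)\,\omega^n\le2m\delta\,\beta^{m-1}\wedge\omega^{n-m+1}.$$
By Stokes' theorem the right side has integral $2m\delta(1+\delta)^{m-1}$, and $\int H(\omega_{\tilde v})=1$. Thus, for a constant $L$ depending only on $n$,
$$H(\omega_{\tilde v})\ge\frac f{(1+\delta)^{m}},\qquad \Big|1-\int f\Big|\le\|H(\omega_{\tilde v})-f\|_1\le L\delta . \tag{3}$$

The case $m=n$ gives our substitute for Yau's theorem.

**Corollary 3.** *Let $\rho>0$ be smooth with $\int\rho<1$, and let $N\ge0$. There is a smooth $u$ with $\omega_u>0$, $\max u=0$, and $\omega_u^n\ge\rho\,\omega^n$ on $\{u\ge-N\}$.*

*Proof.* Apply Proposition 2 with $m=n$ and $G=e^{\sigma t}\rho$, where $\sigma>0$. Put $u=\tilde v-\max\tilde v$. By (3), $e^{\sigma\max v}\int\rho\ge1-L\delta$. On $\{u\ge-N\}$ we have $v\ge\max v-2N$, so (3) also gives
$$\frac{\omega_u^n}{\omega^n}\ge\frac{e^{\sigma v}\rho}{(1+\delta)^n}\ge\frac{(1-L\delta)\,e^{-2\sigma N}}{(1+\delta)^n\int\rho}\;\rho .$$
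This is at least $\rho$ when $\sigma$ and $\delta$ are small. ∎

## 3. Sublevel sets of small volume are shallow

**Lemma 4.** *Let $p>n/m$, $A>0$ and $0<b<a:=\frac1n-\frac1{mp}$. There is $c=c(X,\omega,m,p,A,b)>0$ with the following property. Let $v$ be an $\varepsilon$-solution for $f$, and let $\psi$ be smooth with $(1-2\varepsilon)\omega+dd^c\psi\in\overline\Gamma$. If $E=\{v\le\psi\}$ satisfies*
$$\|f\|_{L^p(E)}\le A\qquad\text{and}\qquad|E|^b\le c\,\varepsilon,$$
*then $v\ge\psi-\varepsilon$ on $X$.*

*Proof.* Put $w=\psi-v$. For $s\ge0$ let $E_s=\{w\ge s\}\subset E$ and $V(s)=|E_s|$. We claim that, if $c$ is small,
$$V\big(s+V(s)^b\big)\le\tfrac12V(s). \tag{4}$$

We may assume $V(s)>0$. Put $\tau=2A^{1/m}V(s)^a$. For small $c$ we have $\tau\le\varepsilon$. Hölder's inequality gives $\int_{E_s}f^{n/m}\le(\tau/2)^n$. Since $E_s$ is compact, there is a smooth $\rho>0$ with
$$\int\rho<1,\qquad \tau\rho^{1/n}>f^{1/m}\ \text{ on }E_s .$$
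Take $u$ from Corollary 3, with $N=(\max w-\min w)/\tau$.

Let $x$ be a maximum point of $w+\tau u$. Comparing with a point where $u=0$ shows that $u(x)\ge-N$. At $x$ we have $dd^cv\ge dd^c\psi+\tau\,dd^cu$. Since $\theta+\tau\le2\varepsilon$, it follows that
$$\omega_v-\theta\omega\ \ge\ \big[(1-2\varepsilon)\omega+dd^c\psi\big]+\tau\,\omega_u\qquad\text{at }x .$$
By (A), $f^{1/m}\ge\tau h(\omega_u)\ge\tau\rho^{1/n}$ at $x$. Hence $x\notin E_s$, and so $w+\tau u\le w(x)<s$ on all of $X$.

Consequently $-u\ge V(s)^b/\tau$ on $E_{s+V(s)^b}$. Chebyshev's inequality and (B), with $q=2/(a-b)$, give
$$V\big(s+V(s)^b\big)\le C_q\big(\tau V(s)^{-b}\big)^q=C_q(2A^{1/m})^q\,V(s)^2 .$$
Since $V(s)\le c^{1/b}$, this proves (4) for small $c$.

Now set $s_0=0$ and $s_{i+1}=s_i+V(s_i)^b$. By (4), $V(s_i)\le2^{-i}|E|$. Thus $s_i\le|E|^b/(1-2^{-b})\le\varepsilon$, provided $c\le1-2^{-b}$. It follows that $V(\varepsilon)=0$, so the open set $\{w>\varepsilon\}$ is empty. ∎

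## 4. Existence

**Step 1: smoothing $F$.** Convolve $F$ in $t$ with a smooth probability density supported in $[-1/j,1/j]$, then apply the heat operator $e^{\Delta/j}$ in $x$. The result $F_j$ is smooth, nonnegative and nondecreasing in $t$. For each $t$ we have $\|F_j(\cdot,t)\|_p\le\|F(\cdot,t+1)\|_p$. Also $F_j(\cdot,t)\to F(\cdot,t)$ in $L^1$, since $t\mapsto F(\cdot,t)$ is continuous in $L^1$ by dominated convergence. Put
$$G_j=c_j\,e^{t/j}\,(F_j+1/j),$$
where $c_j$ is chosen so that $\int G_j(\cdot,0)=1$. By (F3), $c_j\to1$. So for each $t$,
$$G_j(\cdot,t)\to F(\cdot,t)\ \text{ in }L^1,\qquad \sup_j\|G_j(\cdot,t)\|_{p(t+1)}<\infty. \tag{5}$$

Each $G_j$ satisfies the hypotheses of Proposition 2. Choose $\delta_j\to0$ with $L\delta_j<1-e^{-1/j}$, and let $v_j$ be a $\delta_j$-solution for $f_j=G_j(\cdot,v_j)$. By (3),
$$\int G_j(\cdot,-1)\le e^{-1/j}<\int f_j<e^{1/j}\le\int G_j(\cdot,1).$$
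Together with (B), applied to $\tilde v_j$, this gives
$$\min v_j<1,\qquad\max v_j>-1,\qquad\int(\max v_j-v_j)\le C. \tag{6}$$

**Step 2: uniform bounds.** We use Lemma 4 with $\varepsilon=\frac12$ and constant $\psi$.

First take $\psi=2$. On $\{v_j\le2\}$ we have $f_j\le G_j(\cdot,2)$, so (5) provides the required $L^p$ bound. The conclusion $v_j\ge\frac32$ is false by (6). Hence $|\{v_j\le2\}|$ is bounded below by a positive constant. The integral bound in (6) then gives $\max v_j\le M_0$, with $M_0$ independent of $j$.

Now $f_j\le G_j(\cdot,M_0)$ on all of $X$. So $\|f_j\|_p\le A$ for some fixed $p>n/m$ and $A$. By (6), $|\{v_j\le-s\}|\le C/(s-1)$ for $s>1$. Lemma 4 with $\psi=-s$, for one large $s$, gives $v_j\ge-s-\frac12$.

Thus $|v_j|\le M$ for a constant $M$. Since $\Delta v_j\ge-C$, we also have
$$\int|\nabla v_j|^2=\int(v_j+M)(-\Delta v_j)\le 2MC. \tag{7}$$

**Step 3: uniform convergence.** Fix $b$ and $c$ as in Lemma 4 for these $p$ and $A$. Let $\delta_j\le\varepsilon\le\frac13$, and let $v'$ be an $\varepsilon$-solution for any density, with $|v'|\le M$. The function $\psi=(1-3\varepsilon)v'-(3M+1)\varepsilon$ satisfies
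$$v'-(6M+1)\varepsilon\le\psi\le v'-\varepsilon$$
and
$$(1-2\varepsilon)\omega+dd^c\psi=(1-3\varepsilon)(\omega_{v'}+\varepsilon\omega)+3\varepsilon^2\omega\in\overline\Gamma .$$
Since $|\{v_j\le\psi\}|\le\varepsilon^{-2}\|v'-v_j\|_2^2$, Lemma 4 yields
$$\|v'-v_j\|_2^{2b}\le c\,\varepsilon^{1+2b}\quad\Longrightarrow\quad v'\le v_j+(6M+2)\varepsilon. \tag{8}$$

By (7) and Rellich's theorem, we may pass to a subsequence that converges in $L^2$. Taking $v'=v_i$ in (8) shows that it is uniformly Cauchy. Let $\varphi$ be its limit. The smooth admissible functions $\varphi_j=v_j/(1+\delta_j)$ also converge uniformly to $\varphi$.

**Step 4: the equation.** By (5), along a further subsequence, $G_j(x,t)\to F(x,t)$ for almost every $x$ and all rational $t$. The functions $G_j(x,\cdot)$ are monotone and $F(x,\cdot)$ is continuous. So for such $x$ the convergence is locally uniform in $t$. Hence $f_j\to F(\cdot,\varphi)$ almost everywhere.

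The $f_j$ are bounded in $L^p$ with $p>1$, so they also converge in $L^1$. By (3), $H(\omega_{\varphi_j})\to F(\cdot,\varphi)$ in $L^1$. This proves existence.

## 5. Uniqueness

Let $\varphi,\psi$ be solutions, with approximating sequences satisfying $|\varphi_j|,|\psi_j|\le M$, where $M\ge1$. If $u$ is admissible and $|u|\le M$, then $(u+M)/(2M)$ competes in the definition of capacity. So $\int_EH(\omega_u)\le(2M)^m\operatorname{cap}(E)$. It follows that
$$\int\big(|\varphi_j-\varphi|+|\psi_j-\psi|\big)H(\omega_u)\to0$$
uniformly over such $u$. By weak convergence and (F1),
$$D_j:=\int(\varphi_j-\psi_j)\big(H(\omega_{\psi_j})-H(\omega_{\varphi_j})\big)\ \longrightarrow\ \int(\varphi-\psi)\big(F(\cdot,\psi)-F(\cdot,\varphi)\big)\le0 .$$

Write $z=\varphi_j-\psi_j$ and $w=(\varphi_j+\psi_j)/2$. For $0\le k\le m-1$ set
$$I_k=\int dz\wedge d^cz\wedge\omega_w^k\wedge\omega^{n-1-k}\ge0 .$$
Stokes' theorem and (A) give
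$$D_j=\sum_{l=0}^{m-1}\int dz\wedge d^cz\wedge\omega_{\varphi_j}^l\wedge\omega_{\psi_j}^{m-1-l}\wedge\omega^{n-m}\ge I_{m-1}.$$
(Here and below, identities from Stokes' theorem extend to $C^2$ functions by approximation.) So $I_{m-1}\to0$ as $j\to\infty$.

For $k\le m-2$ put $S=\omega_w^k\wedge\omega^{n-2-k}$. Stokes' theorem gives
$$I_{k+1}-I_k=\int dz\wedge d^cz\wedge dd^cw\wedge S=\int dz\wedge d^cw\wedge(\omega_{\varphi_j}-\omega_{\psi_j})\wedge S .$$
By (A), the forms $\omega_{\varphi_j}\wedge S$ and $\omega_{\psi_j}\wedge S$ are nonnegative. Their sum is $2\omega_w\wedge S$. The Cauchy–Schwarz inequality therefore gives $|I_{k+1}-I_k|\le2\sqrt{I_{k+1}J}$, where
$$J=\int dw\wedge d^cw\wedge\omega_w\wedge S=\int w\,(\omega-\omega_w)\wedge\omega_w\wedge S\le2M .$$

By descending induction, $I_0\to0$. That is, $\|\nabla(\varphi_j-\psi_j)\|_2\to0$. Taking $u=0$ above shows that $\varphi_j-\psi_j\to\varphi-\psi$ in $L^1$. By Poincaré's inequality, $\varphi-\psi$ is constant.

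Finally, $\int F(\cdot,\varphi)=1=\int F(\cdot,\psi)$. If $F$ is strictly increasing in $t$, the constant must be zero. This completes the proof of Theorem A. ∎

## 6. Hölder continuity on homogeneous manifolds

Lu's second theorem follows from (8) by the translation argument of [EGZ]. Its hypothesis below holds for rational homogeneous manifolds with an invariant Kähler form. (By a longer argument, Xu [X] has recently obtained a better exponent on all compact Hermitian manifolds.)

**Theorem B** (Lu [Lu1]). *Suppose in addition that a compact Lie group $K$ acts transitively on $(X,\omega)$ by holomorphic isometries. Let $\varphi$ solve (1), and let $p>n/m$ be such that $F(\cdot,\varphi)\in L^p$. Then $\varphi$ is Hölder continuous with every exponent*
$$0<\gamma<\frac{2(mp-n)}{mnp+2mp-2n}.$$

*Proof.* Apply Section 4 to the $t$-independent density $F(\cdot,\varphi)$, with this $p$. By uniqueness, the $v_j$ converge to $\varphi$ plus a constant. The upper bound on $\gamma$ equals $2a/(1+2a)$, so $\gamma=2b/(1+2b)$ for some $b\in(0,a)$.

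Let $g=\exp\xi$, with $\xi\ne0$ small in the Lie algebra of $K$. Then $v_j\circ g$ is a $\delta_j$-solution, and (7) gives $\|v_j\circ g-v_j\|_2\le C|\xi|$. Apply (8) with $v'=v_j\circ g$ and $\varepsilon=C'|\xi|^\gamma$, where $C'$ is a large constant. Letting $j\to\infty$ gives $\varphi\circ g-\varphi\le C''|\xi|^\gamma$.

By transitivity and compactness, any two nearby points $x,y$ satisfy $y=(\exp\xi)x$ for some $\xi$ with $|\xi|\le C\,d(x,y)$. The theorem follows. ∎
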